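\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}

\title{Graphs of bounded triangular width are polynomially $\chi$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The triangular rank of a cut is the order of a largest triangular submatrix with nonzero diagonal in its adjacency matrix. We show that polynomial $\chi$-boundedness of a hereditary class is preserved by decompositions along cuts of bounded triangular rank. Bonamy and Pilipczuk proved this for cuts of bounded rank. Their hypothesis excludes large matchings, half-graphs and co-matchings from the cuts, whereas ours allows co-matchings of any size. In particular, the support graph of a symmetric matrix of rankwidth $k$ over any field, finite or not, satisfies $\chi\le\omega^{d}$ with $d$ depending only on $k$.
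\end{abstract}

\section{Introduction}

\paragraph{$\chi$-boundedness.}
Following Gy\'arf\'as~\cite{Gya}, a class of graphs is \emph{$\chi$-bounded} if the chromatic number $\chi$ of its members is at most a function of their clique number $\omega$. It is \emph{polynomially $\chi$-bounded} if some polynomial serves as this function. The second property is strictly stronger, even for hereditary classes~\cite{BDW}. It is therefore of interest to know which ways of assembling graphs preserve it. The basic example is substitution, treated by Chudnovsky, Penev, Scott and Trotignon~\cite{CPST}.

\paragraph{Cliquewidth and cuts.}
A class has bounded cliquewidth exactly when its graphs can be split recursively into single vertices along cuts of bounded rank over $\F_2$~\cite{OS}. Equivalently, the cuts have bounded \emph{diversity}: the vertices on one side have few distinct neighborhoods on the other. Dvo\v{r}\'ak and Kr\'al'~\cite{DK} showed that decompositions along such cuts preserve $\chi$-boundedness. Bonamy and Pilipczuk~\cite{BP} showed that they also preserve polynomial $\chi$-boundedness, and deduced that classes of bounded cliquewidth have this property. The latter statement was extended to bounded twin-width by Bourneuf and Thomass\'e~\cite{BT}, after a quasi-polynomial bound of Pilipczuk and Soko\l{}owski~\cite{PS}.

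We weaken the hypothesis on the cuts. Take vertices $x_1,\dots,x_m$ on one side of a cut and $y_1,\dots,y_m$ on the other. They form a \emph{matching}, a \emph{half-graph} or a \emph{co-matching} of order $m$ if $x_iy_j$ is an edge precisely when $i=j$, $i\le j$ or $i\ne j$, respectively. Edges within a side are disregarded. Cuts have bounded diversity if and only if all three patterns have bounded order in them~\cite{DOOV}. Eiben, Ganian, Hamm, Jaffke and Kwon~\cite{EGHJK} studied the width parameters obtained by excluding only some of the patterns. Excluding just matchings gives mim-width~\cite{Vat}. Classes of bounded mim-width are $\chi$-bounded, by a more general theorem of Nikabadi and Rz\k{a}\.zewski~\cite{NR}, but we know of no polynomial bound for them.

\paragraph{Our results.}
We show that co-matchings need not be excluded. The \emph{triangular rank} of a cut is the largest $m$ for which there are $x_1,\dots,x_m$ and $y_1,\dots,y_m$ as above with every $x_iy_i$ an edge and no $x_jy_i$ with $i<j$ an edge. It is bounded exactly when matchings and half-graphs have bounded order. \emph{Triangular width} is defined like rankwidth, with triangular rank in place of rank.

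\begin{theorem}\label{thm:width}
Every graph $G$ of triangular width at most $k$ satisfies $\chi(G)\le\omega(G)^{d}$, where $d=38^{k(k+3)/2}$.
\end{theorem}

Triangular width is at most rankwidth, and it can be much smaller. For instance, the complement of any graph with no $4$-cycle has triangular width at most $3$. There are $2^{\Omega(n^{3/2})}$ such graphs on $n$ vertices, while a class of bounded twin-width has only $2^{O(n\log n)}$~\cite{tww2}. So Theorem~\ref{thm:width} covers classes outside the scope of both~\cite{BP} and~\cite{BT}.

Further examples come from linear algebra. Rankwidth makes sense for a symmetric matrix $M$ over any field~\cite{KR,Oum}. The \emph{support graph} of $M$ joins distinct indices $u,v$ when $M_{uv}\ne0$.

\begin{corollary}\label{cor:field}
Let $M$ be a symmetric matrix of rankwidth at most $k$ over a field $\F$, and let $G$ be its support graph. Then $\chi(G)\le\omega(G)^{d}$, where $d=38^{k(k+3)/2}$.
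\end{corollary}

For a finite field, the cuts have diversity at most $|\F|^k$, and~\cite{BP} gives a polynomial whose degree depends on $|\F|$. For an infinite field the diversity is unbounded.

Both statements follow from Theorem~\ref{thm:main}, in which the pieces of the decomposition come from an arbitrary hereditary polynomially $\chi$-bounded class. That theorem is the main result of~\cite{BP} with diversity replaced by triangular rank. Of the two patterns that remain excluded, matchings cannot be allowed. We have not been able to decide whether half-graphs can; see Section~\ref{sec:concl}.

\paragraph{Our techniques.}
The proof in~\cite{BP} applies Colcombet's factorization theorem~\cite{Col} to the finite semigroup of maps between neighborhood types. Here the number of types is unbounded, so we stratify the decomposition tree directly, by the triangular rank between a subtree and the vertices far above it. We then split the edges according to the parity of the piece in which they arise. This delaying device comes from~\cite{BP} and~\cite{BT}, and is related to the layering in~\cite{DK}.

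With bounded diversity, such a procedure leads to modules. In our setting it leads to something weaker: an outside vertex with a neighbor in a subtree may have many non-neighbors there. However, these non-neighbors have a decomposition of smaller triangular rank, so by induction their chromatic number is small.

The second ingredient is a version of the substitution theorem that tolerates such errors. Subtrees of large chromatic number behave towards one another like true modules, and the theorem of~\cite{CPST} applies to them. For the remaining edges we grow a clique along each branch of the tree and classify vertices by their first non-neighbor in it, in the spirit of Wagon~\cite{Wag}.

\section{Preliminaries}

\paragraph{Graph terminology.}
Graphs are finite and simple, and $N_G(v)$ is the neighborhood of $v$ in $G$. For a positive integer $A$, a graph is \emph{$A$-bounded} if each of its induced subgraphs $F$ satisfies $\chi(F)\le\omega(F)^A$. Adding isolated vertices preserves this property. Since $\chi=\omega$ when $\omega\le1$, a hereditary class is polynomially $\chi$-bounded if and only if, for some $A$, all its members are $A$-bounded. We often use that if every edge of $G$ lies in one of two spanning subgraphs $G'$ and $G''$, then $\chi(G)\le\chi(G')\chi(G'')$.

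The vertices of a rooted tree are called \emph{nodes}. A node counts as an ancestor and as a descendant of itself. Two nodes are \emph{comparable} if one is an ancestor of the other. A \emph{subtree} is a nonempty connected set of nodes, and its \emph{top} is its node nearest to the root.

\paragraph{Triangular rank.}
Let $X$ and $Y$ be disjoint sets of vertices of a graph $G$. A \emph{triangular sequence} is a sequence of pairs $(x_1,y_1),\dots,(x_m,y_m)$ in $X\times Y$ such that
\[
x_iy_i\in E(G)\ \text{ for all } i,\qquad x_jy_i\notin E(G)\ \text{ for all } i<j.
\]
The \emph{triangular rank} $\tr(X,Y)$ is the maximum length of such a sequence. This is a classical invariant of zero patterns of matrices~\cite{HS}; the edges $x_iy_i$ form a uniquely restricted matching of the cut in the sense of~\cite{GHL}. Clearly $\tr(X,Y)$ does not increase when $X$ or $Y$ shrinks.

Matchings and half-graphs are triangular sequences. Conversely, color each pair $i<j$ according to whether $x_iy_j$ is an edge. Ramsey's theorem then finds a large matching or half-graph in every long triangular sequence.

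The next observation drives both of our inductions.

\begin{lemma}\label{lem:drop}
Suppose that $y\in Y$ has a neighbor in $X$ but none in $X'\subseteq X$. Then $\tr(X',Y)\le\tr(X,Y)-1$.
\end{lemma}
\begin{proof}
Let $x\in X$ be a neighbor of $y$. Placing $(x,y)$ in front of a triangular sequence in $X'\times Y$ gives a triangular sequence in $X\times Y$.
\end{proof}

\paragraph{Decompositions.}
We use the decompositions of~\cite{BP}. A \emph{decomposition} of a graph $G=(V,E)$ is a pair $(T,\eta)$, where $T$ is a rooted tree and $\eta$ is an arbitrary map from $V$ to the nodes of $T$. For a node $x$, let $V_x$ be the set of vertices mapped to descendants of $x$. For an edge $e=uv$, let $\eta(e)$ be the lowest common ancestor of $\eta(u)$ and $\eta(v)$. For a subtree $R$ with top $r$, put
\[
G_R=\bigl(V_r,\ \{e\in E:\eta(e)\in R\}\bigr).
\]
The graph $G_x=G_{\{x\}}$ is the \emph{torso} at $x$. The decomposition is \emph{$\Cc$-governed}, for a class $\Cc$, if all torsos belong to $\Cc$.

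\begin{definition}
The \emph{width} of $(T,\eta)$ is the maximum of $\tr(V_x,V\setminus V_x)$ over all nodes $x$. The \emph{triangular width} of $G$ is the least width of a decomposition in which every node has at most two children and $\eta$ is a bijection onto the leaves.
\end{definition}

For $X\subseteq V$, restricting $\eta$ to $X$ gives a decomposition of $G[X]$. Its width is no larger, and its torsos are induced subgraphs of the original ones.

We also need to discard nodes. Let $S$ be a set of nodes, one of which, $r$, is an ancestor of all the others. Let $H$ be a subgraph of $G$ with $V(H)\subseteq V_r$. The decomposition of $H$ \emph{induced by $S$} has node set $S$, with the ancestor relation of $T$, and maps $v$ to the lowest ancestor of $\eta(v)$ in $S$. In it, the set of vertices mapped to descendants of $s\in S$ is $V_s\cap V(H)$. An edge $e$ of $H$ lies in the torso at the lowest ancestor of $\eta(e)$ in $S$.

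\paragraph{Statement of the results.}
Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $k\ge0$ and $A\ge1$ be integers. If a graph has a decomposition of width at most $k$ whose torsos are $A$-bounded, then it is $e_k$-bounded, where
\[
e_k=A\cdot38^{k(k+3)/2}.
\]
Hence, for every hereditary polynomially $\chi$-bounded class $\Cc$ and every $k$, the graphs with a $\Cc$-governed decomposition of width at most $k$ form a polynomially $\chi$-bounded class.
\end{theorem}

The vertices $x_1,\dots,x_m$ of a triangular sequence have pairwise different neighborhoods in $Y$. So the width of a decomposition is at most its diversity, and Theorem~\ref{thm:main} contains the main theorem of~\cite{BP}.

Theorem~\ref{thm:width} is the case $A=1$, because the torsos of the decompositions that define triangular width are bipartite. For Corollary~\ref{cor:field}, recall that $M$ has rankwidth at most $k$ if there is such a decomposition in which every submatrix $M[V_x,V\setminus V_x]$ has rank at most $k$. A triangular sequence of length $m$ in the support graph selects a nonsingular submatrix of order $m$. Thus the support graph has triangular width at most $k$.

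\section{Stratifying a decomposition}\label{sec:strat}

Throughout this section, $(T,\eta)$ is a decomposition of $G=(V,E)$ of width at most $k$, and triangular ranks are computed in $G$.

\begin{definition}
A subtree $R$ with top $r$ is \emph{$j$-rich} if $\tr(V_t,V\setminus V_r)\ge j$ for every $t\in R$.
\end{definition}

The whole tree is $0$-rich, and no subtree is $(k+1)$-rich. The next lemma passes from one level of richness to the next. The price is a family of exceptional sets, all of smaller width.

\begin{lemma}\label{lem:strat}
Let $R$ be a $j$-rich subtree. Then $G_R$ is the union of two spanning subgraphs $H^0$ and $H^1$, where each $H^i$ has a decomposition induced by a set $S^i\subseteq R$ with the following properties.
\begin{enumerate}
\item[(i)] Every torso is edgeless or equals $G_P$ for a subtree $P$ that is a single node or is $(j+1)$-rich.
\item[(ii)] Let $y\in S^i$, let $v\notin V_y$ be a vertex with a neighbor in $V_y$ in the graph $H^i$, and let $U=V_y\setminus N_{H^i}(v)$. Then $G_R[U]$ has a decomposition of width at most $k-1$ whose torsos are induced subgraphs of torsos of $(T,\eta)$.
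\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the top of $R$. For $x\in R$, define
\[
P(x)=\{x\}\cup\{t\in R:\ t\text{ is a descendant of }x\text{ and }\tr(V_t,V\setminus V_x)\ge j+1\}.
\]
The sets $V_t$ grow as $t$ moves towards $x$. Hence $P(x)$ is a subtree with top $x$, and it is $(j+1)$-rich unless it is a single node.

We partition $R$ into \emph{pieces}, from the top down. The piece of depth $0$ is $P(r)$. Whenever $P(x)$ is a piece of depth $d$ and $y\in R\setminus P(x)$ has its parent in $P(x)$, we make $P(y)$ a piece of depth $d+1$ and call $P(x)$ its \emph{parent piece}.

\begin{claim}\label{cl:spread}
Let $P(x)$ be the parent piece of $P(y)$, and let $v\in V\setminus V_x$ have a neighbor in $V_y$ in $G$. Then $v$ has a neighbor in $V_t$ for every descendant $t$ of $y$ that lies in $R$.
\end{claim}
\begin{proof}
As $y\notin P(x)$, we have $\tr(V_y,V\setminus V_x)\le j$. If $v$ had no neighbor in $V_t$, Lemma~\ref{lem:drop} would give $\tr(V_t,V\setminus V_x)\le j-1$. But $V\setminus V_x$ contains $V\setminus V_r$, so this contradicts the $j$-richness of $R$.
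\end{proof}

For $i\in\{0,1\}$, let $H^i$ consist of the vertex set $V_r$ and the edges $e$ for which $\eta(e)$ lies in a piece whose depth has parity $i$. Let $S^i$ consist of $r$ and the tops of all pieces whose depth has parity $i$. Then $G_R=H^0\cup H^1$.

Consider the decomposition of $H^i$ induced by $S^i$. If $P(y)$ is a piece whose depth has parity $i$, then the torso at $y$ is $G_{P(y)}$. The only other torso is the one at $r$ when $i=1$, and it is edgeless. This proves (i).

Let $y$, $v$ and $U$ be as in (ii). Since $v\in V_r\setminus V_y$, we have $y\ne r$, so $P(y)$ has a parent piece $P(x)$. Let $s$ be the lowest common ancestor of $\eta(v)$ and $y$. It is a proper ancestor of $y$, and every edge $e$ of $G$ between $v$ and $V_y$ has $\eta(e)=s$. One of these edges belongs to $H^i$, so all of them do. Therefore
\[
U=V_y\setminus N_G(v).
\]
Moreover, $s$ lies in a piece whose depth has parity $i$, so $s\notin P(x)$. The path from $x$ to the parent of $y$ lies in $P(x)$. Thus $s$ is a proper ancestor of $x$, which means that $v\notin V_x$. So Claim~\ref{cl:spread} applies to $v$.

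Let $R_y$ be the set of descendants of $y$ in $R$, and take the decomposition of $G_R[U]$ induced by $R_y$. Every edge $e$ of $G_R[U]$ has $\eta(e)\in R_y$. Hence the torso at $t\in R_y$ is $G_t[U\cap V_t]$.

It remains to bound the width. An edge $e$ of $G$ between $U\cap V_t$ and $U\setminus V_t$ has $\eta(e)$ on the path from $y$ to $t$, so it belongs to $G_R$. The triangular rank of this cut is therefore the same in $G_R[U]$ as in $G$. The vertex $v$ lies outside $V_t$, has a neighbor in $V_t$ by Claim~\ref{cl:spread}, and has none in $U$. By Lemma~\ref{lem:drop},
\[
\tr(U\cap V_t,\,U\setminus V_t)\le\tr(U\cap V_t,\,V\setminus V_t)\le\tr(V_t,\,V\setminus V_t)-1\le k-1.
\]
This proves (ii).
\end{proof}

\section{Treating nearly modular decompositions}

\begin{definition}
Let $c$ be a positive integer. A decomposition of a graph $H$ is \emph{$c$-modular} if, for every node $t$ and every vertex $v\notin V_t$ with a neighbor in $V_t$, we have $\chi(H[V_t\setminus N_H(v)])\le c$.
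\end{definition}

When all the sets $V_t\setminus N_H(v)$ in this definition are empty, each $V_t$ is a module. That case is governed by the substitution theorem. To \emph{substitute} a graph $F'$ for a vertex $u$ of a graph $F$ is to replace $u$ by a copy of $F'$ whose vertices are all adjacent to the former neighbors of $u$.

\begin{theorem}[Chudnovsky, Penev, Scott and Trotignon~\cite{CPST}]\label{thm:cpst}
Every graph $Q$ obtained from $A$-bounded graphs by repeated substitutions satisfies $\chi(Q)\le\omega(Q)^{3A+11}$.
\end{theorem}

The explicit exponent comes from the proof of Theorem~2.3 in~\cite{CPST}, and is stated in this form in~\cite{BT}. We prove that errors of chromatic number $c$ cost a single factor $c$, however deep the decomposition is.

\begin{lemma}\label{lem:modular}
Let $H$ have a $c$-modular decomposition $(T,\eta)$ whose torsos are $A$-bounded, and let $w\ge2$ be an integer with $\omega(H)\le w$. Then $\chi(H)\le c\,w^{18A}$.
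\end{lemma}

The proof occupies Sections~\ref{sec:incomp} and~\ref{sec:comp}. There we write $\chi(X)$ for $\chi(H[X])$, and adjacency of vertices refers to $H$.

Call a node $t$ \emph{large} if $\chi(V_t)>c\,w^A$. If the root is not large, there is nothing to prove. So assume it is; then the large nodes form a subtree containing the root. For a vertex $v$, let $\ell(v)$ be the lowest large ancestor of $\eta(v)$. We treat an edge $uv$ according to whether $\ell(u)$ and $\ell(v)$ are comparable.

We will use the following consequence of $c$-modularity.
\begin{enumerate}
\item[(a)] If $v\notin V_t$ has a neighbor in $V_t$, then it has a neighbor in every subset of $V_t$ of chromatic number greater than $c$. In particular, it has a neighbor in $V_{t'}$ for every large descendant $t'$ of $t$.
\end{enumerate}

\subsection{Edges between incomparable nodes}\label{sec:incomp}

Two nodes $s,t$ \emph{touch} if they are incomparable and some edge joins $V_s$ to $V_t$. We need two properties of this relation.
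\begin{enumerate}
\item[(b)] If $s$ and $t$ touch, then the vertices of $V_s$ with no neighbor in $V_t$ form a set of chromatic number at most $c$.
\item[(c)] Let $s,t$ be incomparable, with large descendants $s',t'$ respectively. Then $s,t$ touch if and only if $s',t'$ touch.
\end{enumerate}
For (b), choose $u\in V_t$ with a neighbor in $V_s$; the set in question lies in $V_s\setminus N_H(u)$. For (c), one implication is trivial. For the other, apply (a) to see that $s'$ touches $t$, and apply it again to see that $s'$ touches $t'$.

Let $Q$ be the graph on the large nodes in which two nodes are adjacent when they touch.

\begin{claim}\label{cl:omega}
$\omega(Q)\le w$.
\end{claim}
\begin{proof}
Suppose that the large nodes $t_1,\dots,t_{w+1}$ pairwise touch. For $i=1,\dots,w+1$ in turn, we choose $v_i\in V_{t_i}$ that is adjacent to $v_h$ for every $h<i$ and has a neighbor in $V_{t_h}$ for every $h>i$.

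These are $w$ requirements on $v_i$, and each rules out a subset of $V_{t_i}$ of chromatic number at most $c$. For $h<i$ this is $c$-modularity, as $v_h$ was chosen to have a neighbor in $V_{t_i}$. For $h>i$ it is (b). Since $\chi(V_{t_i})>c\,w^A\ge c\,w$, a choice is always available. The chosen vertices form a clique of size $w+1$ in $H$, a contradiction.
\end{proof}

For a large node $x$, let $F_x$ be the subgraph of $Q$ induced by the large children of $x$.

\begin{claim}\label{cl:quotient}
$F_x$ is $A$-bounded.
\end{claim}
\begin{proof}
Let $Y$ be a nonempty set of large children of $x$, and put $m=\omega(Q[Y])$ and $W=\bigcup_{y\in Y}V_y$. In the torso $H_x$, each $V_y$ is an independent set, and there are edges between $V_y$ and $V_{y'}$ only if $y$ and $y'$ touch. So $\omega(H_x[W])\le m$, and $H_x[W]$ has a proper coloring with at most $m^A$ colors. By Claim~\ref{cl:omega}, $m^A\le w^A$.

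Each $y\in Y$ is large, so some color class meets $V_y$ in a set $W_y$ with $\chi(W_y)>c$. Assign this color to $y$. Suppose that $y,y'\in Y$ touch. By (b), some $v\in W_y$ has a neighbor in $V_{y'}$. By (a), $v$ has a neighbor in $W_{y'}$. The resulting edge belongs to $H_x[W]$, so $y$ and $y'$ have different colors. Hence $\chi(Q[Y])\le m^A$.
\end{proof}

\begin{claim}\label{cl:alpha}
There is a coloring $\alpha$ of $V(H)$ with at most $w^{3A+11}$ colors such that $\alpha(u)\ne\alpha(v)$ for every edge $uv$ with $\ell(u)$ and $\ell(v)$ incomparable.
\end{claim}
\begin{proof}
For a large node $x$, let $Q^x$ be the subgraph of $Q$ induced by the large descendants of $x$. The node $x$ is isolated in $Q^x$. By (c), $Q^x$ arises from $F_x$ by adding the isolated vertex $x$ and substituting $Q^y$ for each large child $y$. By Claim~\ref{cl:quotient} and induction from the leaves, $Q$ is obtained from $A$-bounded graphs by repeated substitutions.

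Theorem~\ref{thm:cpst} and Claim~\ref{cl:omega} now give a proper coloring of $Q$ with at most $w^{3A+11}$ colors. Let $\alpha(v)$ be the color of $\ell(v)$. If $uv$ is an edge and $\ell(u),\ell(v)$ are incomparable, then these nodes touch, so $\alpha(u)\ne\alpha(v)$.
\end{proof}

\subsection{Edges along branches}\label{sec:comp}

\begin{claim}\label{cl:beta}
There is a coloring $\beta$ of $V(H)$ with at most $c\,w^{2A+2}$ colors such that $\beta(u)\ne\beta(v)$ for every edge $uv$ with $\ell(u)$ and $\ell(v)$ comparable.
\end{claim}
\begin{proof}
For a large node $x$, let $D_x=\{v:\ell(v)=x\}$. This set consists of $\eta^{-1}(x)$ and the sets $V_y$ for the children $y$ of $x$ that are not large. Every edge inside $D_x$ belongs to the torso $H_x$ or lies inside one of these sets $V_y$. Hence $\chi(D_x)\le w^A\cdot c\,w^A$. Fix a proper coloring $\varphi_x\colon D_x\to\{1,\dots,c\,w^{2A}\}$ of $H[D_x]$.

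From the root down, we attach to each large node $x$ a sequence $K_x$ of vertices with this invariant: the members of $K_x$ form a clique, lie outside $V_x$, and each has a neighbor in $V_x$. At the root the sequence is empty. Let $y$ be a large child of $x$.
\begin{itemize}
\item Suppose that some $z\in D_x$ is adjacent to all members of $K_x$ and has a neighbor in $V_y$. Pick one such $z$ and append it to $K_x$ to obtain $K_y$. We say that $z$ is \emph{appended at $y$}. Since $z\notin V_y$, by $c$-modularity we can fix a proper coloring $\psi_y$ of $H[V_y\setminus N_H(z)]$ with colors $1,\dots,c$.
\item If there is no such $z$, put $K_y=K_x$.
\end{itemize}
By (a), every member of $K_x$ has a neighbor in $V_y$, so the invariant is maintained.

Now let $v$ be a vertex and $x=\ell(v)$. If $v$ is adjacent to all members of $K_x$, then $|K_x|\le w-1$, and we put
\[
\beta(v)=(0,\ |K_x|,\ \varphi_x(v)).
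\]
Otherwise, let $z$ be the first member of $K_x$ not adjacent to $v$. Let $i\le w$ be its position, and let $y$ be the ancestor of $x$ at which it was appended. Then $v\in V_y\setminus N_H(z)$, and we put
\[
\beta(v)=(1,\ i,\ \psi_y(v)).
\]
The number of colors is at most $w\cdot c\,w^{2A}+w\cdot c\le c\,w^{2A+2}$.

Let $uv$ be an edge such that $x=\ell(u)$ is an ancestor of $x'=\ell(v)$. Then $K_x$ is a prefix of $K_{x'}$. Suppose that $\beta(u)$ and $\beta(v)$ agree in their first two coordinates.

If these coordinates are $(1,i)$, then $i\le|K_x|$. So both colors were defined from the same node $y$, and $\psi_y(u)\ne\psi_y(v)$.

If the first coordinate is $0$, then $|K_x|=|K_{x'}|$. Assume $x\ne x'$, and let $y$ be the child of $x$ on the path to $x'$. The node $y$ is large. The vertex $u$ lies in $D_x$, is adjacent to all members of $K_x$, and has the neighbor $v\in V_y$. So some vertex was appended at $y$, which gives $|K_{x'}|>|K_x|$, a contradiction. Hence $x=x'$, and $\varphi_x(u)\ne\varphi_x(v)$.

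In both cases $\beta(u)\ne\beta(v)$.
\end{proof}

By Claims~\ref{cl:alpha} and~\ref{cl:beta}, the pair $(\alpha,\beta)$ is a proper coloring of $H$. It uses at most $c\,w^{5A+13}\le c\,w^{18A}$ colors, which completes the proof of Lemma~\ref{lem:modular}.

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $A$ and use induction on $k$. Let $(T,\eta)$ be a decomposition of $G$ of width at most $k$ with $A$-bounded torsos.

If $k=0$, then no edge leaves any set $V_x$, so the two ends of every edge are mapped to the same node. Thus $G$ is a disjoint union of induced subgraphs of torsos, and it is $A$-bounded.

Let $k\ge1$, and put $a_j=38^{k+1-j}e_{k-1}$ for $0\le j\le k+1$. Note that $a_j\ge e_{k-1}\ge A$. We prove the following by downward induction on $j$.
\begin{equation}\tag{$\star$}
\text{If a subtree $R$ is a single node or is $j$-rich, then $G_R$ is $a_j$-bounded.}
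\end{equation}
For a single node this holds by the assumption on the torsos. That settles $j=k+1$, since no subtree is $(k+1)$-rich.

So let $j\le k$, let $R$ be $j$-rich, and let $X\subseteq V(G_R)$. Put $w=\omega(G_R[X])$; we may assume $w\ge2$. Take $H^0$, $H^1$ and their decompositions from Lemma~\ref{lem:strat}, and restrict them to $X$. Each $H^i[X]$ has clique number at most $w$. By part (i) of the lemma and $(\star)$ for $j+1$, the torsos of the restricted decompositions are $a_{j+1}$-bounded.

These decompositions are also $c$-modular for $c=w^{e_{k-1}}$. Indeed, let $y\in S^i$, and let $v\in X\setminus V_y$ have a neighbor in $X\cap V_y$ in the graph $H^i$. Its non-neighbors in $X\cap V_y$ form the set $X\cap U$, with $U$ as in part (ii) of the lemma. By the induction hypothesis on $k$, the graph $G_R[U]$ is $e_{k-1}$-bounded. Therefore
\[
\chi(H^i[X\cap U])\le\chi(G_R[X\cap U])\le w^{e_{k-1}}.
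\]

Lemma~\ref{lem:modular} now yields $\chi(H^i[X])\le w^{e_{k-1}+18a_{j+1}}\le w^{19a_{j+1}}$ for $i=0,1$. Consequently,
\[
\chi(G_R[X])\le\chi(H^0[X])\,\chi(H^1[X])\le w^{38a_{j+1}}=w^{a_j}.
\]
This proves $(\star)$. Finally, $T$ is $0$-rich and $G_T=G$, so $G$ is $a_0$-bounded. As $a_0=38^{k+1}e_{k-1}=e_k$, the theorem follows.
\end{proof}

\section{Conclusions}\label{sec:concl}

\subsection{Discussion of the asymptotics}

The degree in Theorem~\ref{thm:main} is $A\cdot2^{O(k^2)}$. For comparison, the degree obtained in~\cite{BP} under the stronger assumption of diversity at most $k$ is $A\cdot2^{2^{O(k\log k)}}$. A standard random construction shows that, for triangular width, the degree must be at least linear in $k$.

\begin{lemma}
Let $s\ge2$. The complement of a graph with no $K_{s,s}$ subgraph has triangular width at most $2s-1$. Every $\chi$-bounding polynomial for these complements has degree at least $s/2$.
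\end{lemma}
\begin{proof}
In a triangular sequence of length $2s$, there is no edge between $\{y_1,\dots,y_s\}$ and $\{x_{s+1},\dots,x_{2s}\}$. So the complement of a $K_{s,s}$-free graph has no such sequence in any cut.

Let $F$ be the random graph on $n$ vertices with edge probability $p=n^{-2/s}$. The expected number of copies of $K_{s,s}$ is at most $n^{2s}p^{s^2}/(s!)^2\le1/4$. For $a=\lceil3p^{-1}\ln n\rceil+1$, the expected number of independent sets of size $a$ is at most $(ne^{-p(a-1)/2})^a=o(1)$. So for large $n$ some $F$ has neither. Its complement has clique number $O(n^{2/s}\log n)$. It has no independent set of size $2s$, so its chromatic number is at least $n/(2s)$.
\end{proof}

We have not closed the gap between this bound and $2^{O(k^2)}$. Our loss comes from multiplying the exponent by a constant at each of the $k+1$ levels of richness, and doing so for each value of the width.

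\subsection{Matchings, half-graphs and mim-width}

The exclusion of matchings is necessary. A half-graph of order $3$ contains a $4$-cycle, and a co-matching of order $3$ is a $6$-cycle. Hence neither occurs in any cut of a graph of girth at least $7$, and such graphs have unbounded chromatic number~\cite{Erd}.

This leaves half-graphs. Allowing them would give the strongest statement of this kind, which we leave open.

\begin{conjecture}\label{conj}
Let $\Cc$ be a hereditary polynomially $\chi$-bounded class and let $k$ be a positive integer. The graphs with a $\Cc$-governed decomposition in which no cut $(V_x,V\setminus V_x)$ contains a matching of order $k$ form a polynomially $\chi$-bounded class. In particular, classes of bounded mim-width are polynomially $\chi$-bounded.
\end{conjecture}

Theorem~\ref{thm:main} proves Conjecture~\ref{conj} when the half-graphs in the cuts have bounded order. Lemma~\ref{lem:modular} makes no assumption on triangular rank. The obstacle lies in Section~\ref{sec:strat}: once long half-graphs are present, the number of levels of richness is unbounded.

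\end{document}
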